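\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}
\title[The linear programming exponent of block designs]
{The linear programming exponent of block designs and a planar obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inequalities of Fisher and of Ray-Chaudhuri and Wilson bound the number of blocks of a $t$-design from below. Both are instances of Delsarte's linear program for the Johnson scheme. We determine the exact exponential growth rate of this program when the strength and the block size are proportional to the number of points. The rate is read off from the solution of an obstacle problem in the plane, and it is expressed by elliptic functions. It improves the Ray-Chaudhuri--Wilson bound by an exponential factor for all values of the two ratios, and no solution of Delsarte's program gives a further exponential improvement. The proof works with the generating function of the eigenvalues of the scheme, which satisfies a recurrence in a discrete variable and a differential equation in a continuous one. Asymptotically optimal solutions are constructed from $\bar\partial$-estimates and from a theorem of Bergweiler and Eremenko on polynomials with positive coefficients.
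\end{abstract}
\maketitle

\section{Introduction}

\subsection{Block designs and Delsarte's program}
A \emph{$t$-design} with parameters $(v,k)$ is a nonempty family of $k$-subsets of a $v$-set, called \emph{blocks}, such that all $t$-subsets lie in the same number of blocks. We take $t<k\le v/2$; larger blocks are handled by passing to complements. The Johnson scheme on the $k$-subsets has valencies $n_d=\binom kd\binom{v-k}d$ and spherical functions $\omega_j(d)$, for $0\le j,d\le k$, given by
\begin{equation}\label{Psi}
\Psi_j(z):=\sum_{d=0}^k n_d\,\omega_j(d)z^d=(1-z)^j\sum_{i\ge0}\binom{k-j}{i}\binom{v-k-j}{i}z^i .
\end{equation}
Delsarte \cite{Del} proved that every $t$-design has at least $\LP(v,k,t)$ blocks, where $\LP(v,k,t)$ is the minimum of $a_0+\dots+a_k$ subject to
\begin{equation}\label{primal}
a_0=1,\qquad a_d\ge0,\qquad
\sum_{d=0}^k a_d\,\omega_j(d)\ \begin{cases}=0,&1\le j\le t,\\ \ge0,&t<j\le k.\end{cases}
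\end{equation}
The same number bounds the support of a design with repeated blocks, or with positive real weights, as one sees by rescaling the inner distribution.

Fisher's inequality and its extension by Ray-Chaudhuri and Wilson \cite{RW} to the bound $\binom{v}{\lfloor t/2\rfloor}$ come from particular solutions of the dual program. So do the bounds for designs in polynomial metric spaces surveyed by Levenshtein \cite{Lev}. In the other direction, Kuperberg, Lovett and Peled \cite{KLP} showed that there are $t$-designs with at most $(Cv/t)^{Ct}$ blocks, for an absolute constant $C$.

\subsection{Designs of linear strength}\label{1.2}
Throughout the paper
\begin{equation}\label{regime}
v\to\infty,\qquad k/v\to p,\qquad t/v\to\tau,\qquad 0<\tau<p\le\tfrac12 .
\end{equation}
In this regime the Ray-Chaudhuri--Wilson bound is $\exp(vH(\tau/2)+o(v))$, where $H(x)=-x\log x-(1-x)\log(1-x)$. Two questions arise.
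\begin{enumerate}
\item What is the exponential growth rate of $\LP(v,k,t)$?
\item How can one construct dual solutions that attain this rate?
\end{enumerate}

For decades the analogous questions were open in all the classical spaces; see Samorodnitsky \cite{Sam} for estimates in the Hamming scheme. Several of them were answered in 2026. The exponent of the Cohn--Elkies program was found in \cite[Chapter 1]{OAI}. The classical bounds for binary and spherical codes were improved with moving subspaces in \cite[Chapter 2]{OAI}, and Alrabiah and Guruswami \cite{AG} obtained bounds for binary codes from classical--quantum channels. Salmon then determined the exact exponents for binary codes of rate one half \cite{S1}, for all binary and spherical codes \cite{S2}, and for spherical designs \cite{S3}. The last of these is the closest predecessor of the present paper. Channel bounds for constant-composition codes are given in \cite{ABCR}. We know of no earlier determination of the exponent for block designs.

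We answer both questions. The Johnson scheme presents two specific difficulties.
\begin{itemize}
\item For $p\ne\frac12$ the underlying extremal problem has no inversion symmetry, and its contact set changes topology as the parameters vary.
\item A dual solution must satisfy sign conditions in two different bases, whereas potential theory controls only absolute values.
\end{itemize}

\subsection{Results}
Let $h(z):=\log|1+\sqrt z|$, where $\Re\sqrt z\ge0$. For $c>0$ let $u_c$ be the greatest subharmonic function on $\C$ lying below the obstacle
\begin{equation}\label{obstacle}
Q_c(z):=\min\{\,h(z),\ c+p\log^+|z|\,\},
\end{equation}
and put
\[
\rho(c):=\lim_{r\downarrow0}\frac{u_c(r)}{2\sqrt r},\qquad \lambda(\tau):=(p-\tau)(1-p-\tau).
\]
By Lemma \ref{slope}, there is exactly one number $c=c(p,\tau)$ with $\rho(c)^2=\lambda(\tau)$.
\smallskip

\noindent
{\bf Main Theorem.} {\em In the regime \eqref{regime},
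\[
\lim\frac1v\log\LP(v,k,t)=R(p,\tau):=H(p)-c(p,\tau).
\]
In particular, every $t$-design has at least $\exp(vR(p,\tau)-o(v))$ blocks. The exponent has the following properties.
\begin{enumerate}
\item If $\sigma\in(0,p)$ is defined by $\lambda(\sigma)^2=p(1-p)\lambda(\tau)$, then
\[
R(p,\tau)\ge H(\sigma)>H(\tau/2).
\]
\item Suppose that $\lambda(\tau)<1/\pi^2$, and define the elliptic modulus $\kappa\in(0,1)$ by $\pi\kappa\sqrt{\lambda(\tau)}=E-\kappa'^2K$. If $p\ge\frac14-\frac{\kappa'K}{2\pi}$, in particular if $p\ge\frac14$, then
\[
R(p,\tau)=H(p)-\frac14\log\frac4\kappa+\frac{\kappa'^2KK'}{2\pi}.
\]
\end{enumerate}}
\smallskip

Three comments are in order.
\smallskip

(1) Outside the range of part (2), the exponent is given by Jacobi's elliptic functions with one more parameter; see Proposition \ref{elliptic}.
\smallskip

(2) The upper bound on $\LP$ is a mass concentration principle. This idea is due to \cite[Chapter 1]{OAI}, and Salmon \cite{S1} implemented it for the Hamming scheme through a harmonic majorant of a generating polynomial. The new ingredient needed here is Theorem \ref{corner}. Elliptic parametrizations of Delsarte exponents appear earlier in \cite{S2,S3}.
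\smallskip

(3) The lower bound uses neither moving subspaces nor channels. We build a dual solution directly from $u_c$, without knowing $u_c$ explicitly.
\smallskip

Section \ref{2} collects the properties of the polynomials $\Psi_j$, and Section \ref{3} analyzes the obstacle problem. The concentration principle is proved in Section \ref{4}, and the dual solutions are built in Section \ref{5}. Section \ref{6} deduces the limit formula and part (1). Section \ref{7} contains the explicit formulas, including part (2), and numerical values.
\smallskip

{\bf Notation and conventions.} We write $q=1-p$ and $\mu=\frac12-p$, so that $\lambda(\tau)+\mu^2=(\frac12-\tau)^2$. The open unit disc is $\D$ and its boundary is $\T$. The coefficient of $z^d$ in $W$ is $[z^d]W$. As usual $\kappa'=\sqrt{1-\kappa^2}$, and $K,E,K'$ are the complete elliptic integrals of modulus $\kappa$. Logarithms are natural. Estimates involving $v$ are asserted for all large $v$.

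\section{Generating functions of the Johnson scheme}\label{2}
Here we restate Delsarte's program as a problem about polynomials of one complex variable. The standard facts that we use about the Johnson scheme are in \cite{Del,BCN}.

\subsection{Basic definitions}
Formula \eqref{Psi} says that
\[
\Psi_j(z)=(1-z)^kP^{(0,v-2k)}_{k-j}(w),\qquad w=\frac{1+z}{1-z},
\]
where $P_n^{(\alpha,\beta)}$ is the Jacobi polynomial. Hence the $\Psi_j$ form a basis of the polynomials of degree at most $k$, and
\begin{equation}\label{orth}
\int_0^\infty\Psi_i(-r)\Psi_j(-r)\frac{dr}{(1+r)^{v+2}}=\frac{\delta_{ij}}{v-2j+1}.
\end{equation}
For a polynomial $W$ of degree at most $k$ we write
\[
W=\sum_{j=0}^km_j(W)\Psi_j,\qquad \|W\|:=\sup_{r\ge0}\frac{|W(-r)|}{(1+r)^{v/2}},
\]
and call the sequence $m_j(W)$ the \emph{spectrum} of $W$. We have $W(0)=\sum_jm_j(W)$ and $W(1)=\binom vk m_0(W)$. Moreover,
\begin{equation}\label{norms}
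|m_j(W)|\le\sqrt{v+1}\,\|W\|,\qquad |W(z)|\le\|W\|\,e^{vh(z)}.
\end{equation}
The first inequality follows from \eqref{orth}. The second is the maximum principle for the bounded function $W(\xi^2)(1+\xi)^{-v}$ on $\Re\xi>0$.

\begin{definition}
A nonzero real polynomial $W$ of degree at most $k$ is \emph{feasible} if its coefficients are nonnegative and $m_j(W)\le0$ for all $j>t$.
\end{definition}

The dual of \eqref{primal} maximizes $f(0)$ over all $f=1+\sum_{j\ge1}m_j\omega_j$ such that $f\ge0$ and $m_j\le0$ for $j>t$. Setting $W=\sum_dn_df(d)z^d$, we obtain from strong duality
\begin{equation}\label{dual}
\LP(v,k,t)=\binom vk\max_{W\text{ feasible}}\frac{W(0)}{W(1)}.
\end{equation}

\subsection{The two recurrences}
The function $(j,z)\mapsto\Psi_j(z)$ is bispectral. Since $1/(1-z)=(1+w)/2$, the three-term recurrence of the Jacobi polynomials gives, for $1\le j\le k$,
\begin{equation}\label{recj}
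\frac{\Psi_j}{1-z}=\alpha_j\Psi_{j-1}+\beta_j\Psi_j+\gamma_j\Psi_{j+1},\qquad
\alpha_j,\beta_j,\gamma_j\ge0,\quad\gamma_k=0 .
\end{equation}
Evaluation at $z=0$ shows that $\alpha_j+\beta_j+\gamma_j=1$. The hypergeometric equation in $z$, written for the coefficients, is the recurrence of the Johnson graph:
\begin{equation}\label{recd}
\vartheta_j\omega_j(d)=d^2\omega_j(d-1)+d(v-2d)\omega_j(d)+(k-d)(v-k-d)\omega_j(d+1).
\end{equation}
Here $\vartheta_j=(k-j)(v-k-j)-j$ decreases with $j$.

\begin{lemma}\label{lower}
Put $\lambda=\lambda(\tau)$.
\begin{enumerate}
\item If $j\le t$ and $d\le\lambda v/8$, then $[z^d]\Psi_j\ge\lambda^d$.
\item If $L\le j$, then $F=(1-z)^{-L}\Psi_j$ is a convex combination of the $\Psi_i$ with $|i-j|\le L$, and $m_j(F)\ge v^{-3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\omega_j(0)=1$ and $\vartheta_j\ge\lambda v^2/2$. Suppose that $d=0$ or that $\omega_j(d)\ge\lambda\omega_j(d-1)>0$. Then \eqref{recd} gives
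\[
(k-d)(v-k-d)\,\omega_j(d+1)\ge v^2\Big(\frac\lambda2-\frac\lambda8-\frac\lambda{64}\Big)\omega_j(d)\ge\frac{v^2}4\lambda\,\omega_j(d).
\]
Thus $\omega_j(d+1)\ge\lambda\omega_j(d)$. The claim follows by induction, since $n_d\ge1$.

(2) The first statement follows from \eqref{recj}. We will see in the next subsection that $\|\Psi_j\|\le1$. Hence $|\Psi_j|\le e$ for $|z|\le v^{-2}$ by \eqref{norms}, and the Schwarz lemma gives $|\Psi_j|\ge\frac12$ for $|z|\le v^{-2}/8$. By \eqref{orth},
\[
m_j(F)\ge\int_0^\infty\Psi_j(-r)^2(1+r)^{-L-v-2}\,dr\ge v^{-3}.\qedhere
\]
\end{proof}

\subsection{Matrix coefficients}
For $g\in SL_2(\C)$ put $z(g)=g_{12}g_{21}/(g_{11}g_{22})$, so that $1-z(g)=1/(g_{11}g_{22})$. A polynomial $W$ of degree at most $k$ defines a polynomial function
\[
\Phi_W(g):=g_{11}^kg_{22}^{v-k}\,W(z(g)).
\]
Let $\pi_j$ be the representation of $SL_2(\C)$ on binary forms of degree $v-2j$, with its $SU(2)$-invariant inner product. Let $e_j$ be the normalized monomial of bidegree $(k-j,v-k-j)$. The binomial theorem and \eqref{Psi} give $\Phi_{\Psi_j}(g)=\langle\pi_j(g)e_j,e_j\rangle$.

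Let $B_s$ be the set of $g\in SL_2(\C)$ with singular values $e^{\pm s}$, where $s\ge0$. Then $|\Phi_{\Psi_j}|\le e^{s(v-2j)}$ on $B_s$. For $s=0$ this says that $\|\Psi_j\|\le1$. Conversely,
\begin{equation}\label{gutzmer}
|m_j(W)|\,e^{s(v-2j)}\le(v+1)\max_{B_s}|\Phi_W| .
\end{equation}
Indeed, let $b=\operatorname{diag}(e^s,e^{-s})$. By Schur orthogonality, the mean of $|\Phi_W(g_1bg_2)|^2$ over $g_1,g_2\in SU(2)$ equals
\[
\sum_j|m_j(W)|^2\,\frac{\operatorname{tr}\pi_j(b^2)}{(v-2j+1)^2}.
\]

We will use the coordinates
\begin{equation}\label{coords}
z=-\tan^2\theta,\qquad\theta=x+iy,\qquad|g_{22}/g_{11}|=e^{2\nu}.
\end{equation}
Then $g_{11}g_{22}=\cos^2\theta$ and $g_{12}g_{21}=-\sin^2\theta$. On $B_s$ we have $\sum|g_{ij}|^2=2\cosh2s$. Since $|\cos\theta|^2+|\sin\theta|^2=\cosh2y$, it follows that
\begin{equation}\label{tube}
\sinh^2s\ge\sinh^2y+|\cos\theta|^2\sinh^2\nu,
\end{equation}
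with equality when $|g_{12}|=|g_{21}|$.

\begin{lemma}\label{local}
Let $0<\tau'<p$ and $A>2\sqrt{\lambda(\tau')}$. There is $\theta_0>0$ such that
\[
|\Psi_j(z)|\le|1-z|^{v/2}e^{vA|y|}\qquad\text{for }|\theta|\le\theta_0\text{ and }j\ge\tau'v .
\]
\end{lemma}
\begin{proof}
Take $g_{11}=e^{-\nu}\cos\theta$, $g_{22}=e^{\nu}\cos\theta$ and $g_{12}=-g_{21}=\sin\theta$. Then
\[
|\Psi_j(z)|\,|1-z|^{-v/2}\le\exp\big(s(v-2j)-\nu(v-2k)\big).
\]
Choose $\nu=\mu|y|/\sqrt{\lambda(\tau')}$. Equality in \eqref{tube} gives
\[
s=(\tfrac12-\tau')\,|y|\,\lambda(\tau')^{-1/2}\big(1+O(|\theta|^2)\big).
\]
The exponent is therefore at most $v|y|\big(2\sqrt{\lambda(\tau')}+O(|\theta|^2)+o(1)\big)$.
\end{proof}

\section{The obstacle problem}\label{3}
We now describe the contact set of $u=u_c$ and study a holomorphic function $\Lambda$ built from its gradient. This function is the symbol of the differential operator behind \eqref{recd}. Its value at a contact point measures which part of the spectrum can be present there.

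\subsection{The contact set}
The function $h$ is nonnegative and harmonic off $(-\infty,0]$, and $h(-r)=\frac12\log(1+r)$. Put
\[
V(z):=u(z)-\tfrac12\log|1-z|,
\]
so that $V\le0$ on $(-\infty,0]$. The two parts of the contact set are
\[
S:=\{z\le0:V(z)=0\},\qquad I:=\{z\in\T:u(z)=c\}.
\]

\begin{lemma}\label{contact}
The following statements hold.
\begin{enumerate}
\item The function $u$ is uniformly H\"older continuous of exponent $\frac12$ and harmonic off $S\cup I$. Also $u\ge0=u(0)$, and $u-p\log|z|$ has a finite limit at $\infty$.
\item The function $u(re^{i\alpha})$ is even in $\alpha$ and nonincreasing on $[0,\pi]$.
\item We have $V(z)\ge V(1/\bar z)$ for $z\in\D$, with equality if $p=\frac12$.
\item If $I$ is nonempty, it is a closed arc centered at $1$. Either $S=[-a,0]$, or $I=\T$ and $S=[-b,-b']\cup[-a,0]$ with $a<1<b'\le b$ and $ab'\ge1$. In both cases $a>0$. The left end of $S$ is infinite exactly when $p=\frac12$.
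\end{enumerate}
\end{lemma}
\begin{proof}
(1) The obstacle is uniformly H\"older continuous. A translate of a subharmonic minorant by $\xi$, lowered by $C|\xi|^{1/2}$, is therefore again a minorant. So $u$ has the same continuity.

Near a point outside $S\cup I$, each of the two functions in \eqref{obstacle} is either harmonic or strictly larger than $u$. The Poisson modification of $u$ in a small disc is then a minorant, so $u$ is harmonic there.

The functions $0$ and $p\log|z|-C$ are minorants for large $C$. This gives $u\ge0=u(0)$, and shows that $u-p\log|z|$ is bounded near $\infty$. For $p<\frac12$ the set $S$ is bounded, so the limit exists. For $p=\frac12$ it exists by (3).

(2) and (3) follow by the classical method of polarization. Evenness is clear. Let $*$ be the reflection in a non-real line through $0$, and let $\Pi$ be the side containing $1$. Then $Q_c(z^*)\le Q_c(z)$ on $\Pi$. The function equal to $\max\{u(z),u(z^*)\}$ on $\Pi$ and to $u$ elsewhere is a subharmonic minorant. Hence $u(z)\ge u(z^*)$ on $\Pi$, which gives (2). For (3), argue in the same way on $\D$ with $u(1/\bar z)+\frac12\log|z|$, which is at most $\min\{h,c\}$ there. If $p=\frac12$, this transformation preserves $Q_c$, and so it preserves $u$.

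(4) The statement on $I$ follows from (2). At a negative point outside $S\cup I$ the function $V$ is harmonic, and $\partial_\alpha^2V>0$ by (2). So $V(-r)$ is strictly concave in $\log r$ there. A negative concave function cannot tend to $0$ at both ends of an interval. Hence every bounded component of $(-\infty,0]\setminus S$ contains a point of $I$. That point is $-1$, and then $I=\T$. The inequality $ab'\ge1$ follows from (3).

If $0$ were isolated in $S$, then $u$ would be harmonic in $\D$ with a minimum at $0$, and so would vanish on $\D$. This is impossible, because $\eps\log^+|ez|$ is a minorant for small $\eps>0$. The last statement follows from (1) and (3).
\end{proof}

\subsection{The symbol}
Off $S\cup I\cup\{1\}$, define the holomorphic functions
\begin{gather*}
D:=2z\,\partial_zu,\qquad G:=2z\,\partial_zV=D+\frac z{2(1-z)},\qquad\Gamma:=\frac{(1-z)^2G^2}z,\\
\Lambda:=\Gamma-\mu^2z=pq\,z+(1-z)D+\frac{(1-z)^2}zD^2 .
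\end{gather*}
In polar coordinates $D=r\partial_ru-i\partial_\alpha u$. Lemma \ref{contact}(2) therefore gives
\begin{equation}\label{herglotz}
\Im D\ge0\quad\text{and}\quad\Im G>0\qquad\text{for }\Im z>0 .
\end{equation}

\begin{lemma}\label{regular}
The function $\Gamma$ extends holomorphically to $\C\setminus I$, and $\Lambda$ is holomorphic at $\infty$. We have $\Gamma(0)=\rho(c)^2$, and near $z=0$
\begin{equation}\label{cone}
V=|y|\big(2\rho(c)+O(|\theta|)\big).
\end{equation}
Suppose further that $c\ne\frac12\log2$. Then $\Gamma$ vanishes at the finite nonzero endpoints of $S$, and $D$ is continuous up to $I$ from either side, including at the tips.
\end{lemma}
\begin{proof}
By Schwarz reflection, $u$ extends harmonically from either side across the interior of $I$ and of $S$, away from $S\cap I$. On $S$ the two boundary values of $G$ are imaginary and opposite. Hence $G^2$ is holomorphic across $S$. Note that $S\cap I$ is empty unless $c=\frac12\log2$.

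Consider a tip of $S$ or of $I$ lying outside the other set. Straighten the slit and let $\xi$ be the square root of the local coordinate, with $\Re\xi>0$. The function $V$, respectively $u-c$, vanishes on the slit. So it has an expansion
\[
\Re(A_1\xi+iA_2\xi^2+A_3\xi^3+\cdots)
\]
with real coefficients. The sub-mean value inequality gives $A_1\ge0$. If the tip is not $0$, the function is nonpositive on the continuation of the slit, so $A_1=0$. The gradient is then continuous at the tip. At a tip of $S$ the even terms vanish by symmetry, so $G=O(\xi)$. At an isolated point of $S$ the function $V$ is harmonic and $G=0$.

At the origin $V=\Re(A_1z^{1/2}+A_3z^{3/2}+\cdots)$. This shows that $\rho(c)=A_1/2$ exists, and it gives both $\Gamma(0)=\rho(c)^2$ and \eqref{cone}. If $p<\frac12$, then $D=p+O(1/z)$ at $\infty$, so $\Lambda$ is bounded there. If $p=\frac12$, then $\Lambda(1/z)=\Lambda(z)$.
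\end{proof}

\begin{lemma}\label{slope}
The function $\rho$ is concave, nondecreasing and positive on $(0,\infty)$. It tends to $0$ as $c\to0$ and equals $\sqrt{pq}$ for $c>\log2$. Consequently $c(p,\tau)$ is well defined, and it is continuous and strictly decreasing in $\tau$.
\end{lemma}
\begin{proof}
Since $Q_c$ is concave and nondecreasing in $c$, so are $u_c$ and $\rho(c)$. If $I$ has at most one point, then $\Lambda$ is entire and bounded, so $\Lambda\equiv\Lambda(1)=pq$. This is the case for $c>\log2$, because $h\le\log2$ on $\T$. Positivity now follows from concavity.

On $\D$ we have $0\le u\le c$, and $S\cap\D\subset[1-e^{2c},0]$. So $D\to0$ uniformly on $|z|=\frac12$ as $c\to0$. The mean value formula on this circle gives $\Lambda(0)\to0$.
\end{proof}

\subsection{The symbol is largest at the origin}
The upper bound on $\LP$ will involve the maximum of $\Lambda$ on $S$, while the construction of dual solutions will involve only $\Lambda(0)$. The next theorem is the reason that the two agree.

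\begin{theorem}\label{corner}
If $c\ne\frac12\log2$, then $\Lambda\le\rho(c)^2$ on $S$.
\end{theorem}
\begin{proof}
We may assume that $I$ has more than one point, since otherwise $\Lambda$ is constant.

\emph{Step 1. On each interval of $S$, the maximum of $\Lambda$ is attained at an endpoint.} Let $\Omega$ be the component of $\{\Im z>0\}\setminus I$ adjacent to the interval. It is simply connected. Its boundary, with the two banks of a slit distinguished, consists of an arc in $\mathbb R\cup\{\infty\}$ and an arc in $I$. By Lemma \ref{regular}, $\Im\Lambda$ is continuous up to this boundary. It vanishes on the first arc. On the second arc $D$ is real, and
\[
\Im\Lambda(e^{i\alpha})=(pq-D)\sin\alpha .
\]
By \eqref{herglotz}, $D$ is nondecreasing along the second arc when $\partial\Omega$ is positively oriented. On that arc, the points with $\Im\Lambda>0$ therefore precede those with $\Im\Lambda<0$.

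If the claim fails, the interval contains points $x_1<x_2$ with $\Lambda'(x_1)>0>\Lambda'(x_2)$. Then $\Im\Lambda$ is positive just above $x_1$ and negative just above $x_2$. By the maximum principle, some curve in $\{\Im\Lambda>0\}$ joins $x_1$ to a boundary point $z_+$ with $\Im\Lambda(z_+)>0$. Likewise, some curve in $\{\Im\Lambda<0\}$ joins $x_2$ to a boundary point $z_-$ with $\Im\Lambda(z_-)<0$. The cyclic order on $\partial\Omega$ is $x_1,x_2,z_+,z_-$. So the two curves meet, which is absurd.

If $p=\frac12$, the endpoint values are $0$ and $\Lambda(0)=\Lambda(\infty)$, and the proof is complete. Let $p<\frac12$. The value of $\Lambda$ at an endpoint $-r\ne0$ is $\mu^2r$. It remains to show that $\Gamma(0)\ge\mu^2b$, where $-b=\min S$.

\emph{Step 2. On $\T\setminus\{1\}$, the inner and outer boundary values satisfy $|G_{\rm in}|\ge|G_{\rm out}|$.} Their imaginary parts agree, since they are tangential derivatives of $V$. Subharmonicity gives $\Re G_{\rm in}\le\Re G_{\rm out}$. Lemma \ref{contact}(3) gives $\Re G_{\rm out}\le-\Re G_{\rm in}$.

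\emph{Step 3. The only possible zero of $\Gamma$ in $\D$ is a simple zero at $-a$.} There are no non-real zeros, by \eqref{herglotz}. On $(0,1)$ we have $G>0$, because $u(r)=\max_{|z|=r}u$ is nondecreasing. Also $\Gamma(0)>0$. If $a<1$, then $G\ne0$ on $(-1,-a)$, since $V(-r)$ is strictly concave in $\log r$ there and $G(-a)=0$.

At a zero in the interior of $S$, \eqref{herglotz} would force the continuation of $G$ from above to have a positive derivative. This is impossible, as $G$ is imaginary on $S$. Finally, $G$ vanishes at $-a$ to order $n/2$ with $n$ odd, and \eqref{herglotz} forces $n=1$.

\emph{Step 4.} Apply Jensen's formula to $\Gamma$ in $\D$, and to $\Gamma(z)/z$ outside $\D$. The latter function equals $\mu^2$ at $\infty$. By Steps 2 and 3,
\[
\Gamma(0)\ge\mu^2\min\{a,1\}\prod_{|z|>1,\ \Gamma(z)=0}|z| ,
\]
where zeros are counted with multiplicity. If $S=[-a,0]$, the right side is at least $\mu^2a=\mu^2b$. Otherwise it is at least $\mu^2ab'b\ge\mu^2b$; here a degenerate interval with $b'=b$ gives a double zero.
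\end{proof}

\section{Decay of the low spectrum}\label{4}
We show that a polynomial which is small on $\T$ has almost none of its spectral mass at the indices $j\le t$.

\begin{theorem}\label{mass}
Let $0<c<c(p,\tau)$. There is $\eta>0$ with the following property. If $\deg W\le k$, $\sum_j|m_j(W)|=1$ and $|W|\le e^{cv}$ on $\T$, then $|m_j(W)|\le e^{-\eta v}$ for all $j\le t$.
\end{theorem}
\begin{proof}
By increasing $c$ we may assume that $c\ne\frac12\log2$. Put $J=(\rho(c)^2+\mu^2)^{1/2}$, so that $J<\frac12-\tau$.

We have $\|W\|\le1$, so $\frac1v\log|W|\le h$ by \eqref{norms}. Also $|W|\le e^{cv}\max\{1,|z|\}^k$. Hence $\min\{1,pv/k\}\cdot\frac1v\log|W|$ is a subharmonic minorant of $Q_c$, and
\begin{equation}\label{Wu}
|W|\le e^{(v+o(v))u}\qquad\text{on }\C .
\end{equation}
Apply the maximum principle to $W/z^k$ outside a large circle. Together with \eqref{Wu}, this gives uniformly for $|z|\ge1$
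\begin{equation}\label{Wout}
|W(z)|\le|z|^k\exp\big(v(u(z)-p\log|z|)+o(v)\big).
\end{equation}

Define a continuous function $U:SL_2(\C)\to[-\infty,\infty)$ by either of the formulas
\begin{align*}
U(g)&=p\log|g_{11}|+q\log|g_{22}|+u(z)\\
&=p\log|g_{12}g_{21}|+2\mu\log|g_{22}|+\big(u(z)-p\log|z|\big),
\end{align*}
where $z=z(g)$, and the term containing $\mu$ is omitted if $\mu=0$. We have $|g_{11}g_{22}|\ge\frac12$ when $|z|\le1$, and $|g_{12}g_{21}|\ge\frac12$ when $|z|\ge1$. Using \eqref{Wu} in the first case and \eqref{Wout} in the second, we obtain uniformly on compact sets
\begin{equation}\label{PhiU}
|\Phi_W|\le\exp\big(v\max\{U,0\}+o(v)\big).
\end{equation}
In the coordinates \eqref{coords} we have $U=V+2\mu\nu$. In particular $U\le0$ on $SU(2)$.

We claim that
\begin{equation}\label{claim}
\limsup_{s\downarrow0}\ \frac1s\max_{B_s}U\le2J .
\end{equation}
It suffices to consider a sequence $g\in B_s$ with $s\to0$ and $U(g)\ge0$, converging to some $g_0\in SU(2)$. Then $U(g_0)=0$. So either $z_0:=z(g_0)\in S$, or $p=\frac12$ and $z_0=\infty$. In the latter case multiply $g$ on the right by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. This preserves $B_s$ and $U$ and inverts $z$. We may thus assume that $z_0\in S$.

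The gradient of $V$ in the variable $\theta$ has length $2|\Gamma|^{1/2}$, and $V\le0$ for real $\theta$. Since $\Gamma\ge0$ on $S$, we get $V(z(g))\le(2\sqrt{\Gamma(z_0)}+o(1))|y|$. By \eqref{tube}, we have $y^2+|\cos\theta|^2\nu^2\le\sinh^2s$, and $|\cos\theta|^{-2}\to1-z_0$. The Cauchy--Schwarz inequality now gives
\[
\frac{U(g)}s\le2\sqrt{\Gamma(z_0)+\mu^2(1-z_0)}+o(1)=2\sqrt{\Lambda(z_0)+\mu^2}+o(1).
\]
Theorem \ref{corner} yields \eqref{claim}.

Choose $J'$ with $J<J'<\frac12-\tau$, and fix $s>0$ such that $U\le2J's$ on $B_s$. For $j\le t$, \eqref{gutzmer} and \eqref{PhiU} give
\[
|m_j(W)|\le\exp\big(vs(2J'-1+2\tau)+o(v)\big).\qedhere
\]
\end{proof}

\section{Polynomials with prescribed signs}\label{5}
A feasible polynomial will be assembled from three pieces. The first is feasible up to exponentially small errors. The second repairs the signs of its coefficients, and the third repairs the signs of its spectrum.

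Fix $c>c(p,\tau)$. Choose $0<\delta<\tau/3$ so small that
\[
(1-\delta)\rho(c)>\sqrt{\lambda(\tau-2\delta)},
\]
and put
\[
\varphi:=(1-\delta)u_c,\qquad p':=(1-\delta)p,\qquad L:=\lfloor\delta v\rfloor,\qquad w_d:=\inf_{r>0}e^{v\varphi(r)}r^{-d}.
\]
By Lemma \ref{contact}, $\varphi(z)\le\varphi(|z|)$. So $w_d$ is the Cauchy bound for the $d$-th coefficient of a polynomial dominated by $e^{v\varphi}$. The function $\varphi(r)$ is positive, convex in $\log r$, and tends to $0$ as $r\to0$. This has three consequences.
\begin{itemize}
\item[(w1)] For each $r_0>0$ there is $\eps_0>0$ such that, for $d\le\eps_0v$, the infimum may be restricted to $r\le r_0$.
\item[(w2)] For each $\eps_1>0$ there is $r_1>0$ such that, for $d\ge\eps_1v$, the infimum may be restricted to $r\ge r_1$.
\item[(w3)] For each $\eta>0$ there is $\eps_1>0$ such that $w_d\le e^{\eta v}$ for $d\le\eps_1v$.
\end{itemize}

\subsection{Peak polynomials}
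We use H\"ormander's theorem \cite[Theorem 4.4.2]{Hor} in one variable. It states that if $\phi$ is subharmonic on $\C$ and $f$ is smooth with compact support, then the equation $\bar\partial\psi=f$ has a solution with
\[
\int|\psi|^2e^{-\phi}(1+|z|^2)^{-2}\le\int|f|^2e^{-\phi}.
\]
We apply it as in the usual construction of peak sections in complex geometry.

\begin{lemma}\label{peak}
There are $r_0,\gamma,\eta_0>0$ with the following property. Let $F$ be $(1-z)^{-L}$ times a sum of distinct $\Psi_j$ with $j\ge t-L$. Then there is a real polynomial $\widetilde F$ of degree at most $k$ such that
\begin{enumerate}
\item $|\widetilde F-F|\le e^{v(\varphi-\gamma r_0)}$ for $|z|\le r_0$;
\item $|\widetilde F|\le\exp\big(v\varphi-v\gamma\min\{|z|,r_0\}+o(v)\big)$ uniformly on $\C$;
\item $|m_j(\widetilde F)-m_j(F)|\le e^{-\eta_0v}$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $A$ and $A'$ with $2\sqrt{\lambda(\tau-2\delta)}<A<A'<2(1-\delta)\rho(c)$. By Lemma \ref{local} and \eqref{cone}, for small $|\theta|$ we have
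\[
\tfrac1v\log|F|-\varphi\le-\tfrac\delta2\log|1-z|-(A'-A)|y|+o(1).
\]
Here $\log|1-z|=x^2-y^2+O(|\theta|^4)$ and $|z|\sim|\theta|^2$. So for $\gamma=\delta/4$ and some $r_0>0$,
\begin{equation}\label{model}
|F|\le\exp\big(v\varphi-v\gamma|z|+o(v)\big)\qquad\text{for }|z|\le3r_0 .
\end{equation}

Let $\chi$ be a smooth radial cutoff, equal to $1$ for $|z|\le2r_0$ and supported in $|z|<3r_0$. Solve $\bar\partial\psi=F\bar\partial\chi$ with the weight $\phi=2(v-2/p')\varphi$. Since $1+|z|^2\le Ce^{2\varphi/p'}$, we obtain
\[
\int|\psi|^2e^{-2v\varphi}\le e^{-4\gamma r_0v+o(v)}.
\]
On a disc $B$ with center $z$ and radius $v^{-2}$, the oscillation of $v\varphi$ is bounded, by Lemma \ref{contact}(1). The Cauchy--Pompeiu formula gives
\[
|\psi(z)|\le C\big(v^2\|\psi\|_{L^2(B)}+\sup\nolimits_B|\bar\partial\psi|\big).
\]
Hence $|\psi|\le e^{v(\varphi-\gamma r_0)}$ on $\C$. After averaging $\psi(z)$ with $\overline{\psi(\bar z)}$, the entire function $\widetilde F:=\chi F-\psi$ is real. It is $O(|z|^{p'v})$ at $\infty$, so it is a polynomial of degree at most $k$.

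Statements (1) and (2) follow from the bound on $\psi$ and from \eqref{model}. On the negative axis we have $e^{v\varphi(-r)}\le(1+r)^{v/2}$ and $|F(-r)|\le v(1+r)^{v/2-L}$. Using (1) for $r\le r_0$ and (2) for $r\ge r_0$, we see that $\|\widetilde F-F\|$ is exponentially small. Now (3) follows from \eqref{norms}.
\end{proof}

\subsection{A positive majorant}
Bergweiler and Eremenko \cite[Theorem 1]{BE} proved the following. A probability measure on $\C$ is a weak limit of normalized zero counting measures of polynomials with positive coefficients if and only if it is symmetric under conjugation and its logarithmic potential $\phi$ satisfies $\phi(z)\le\phi(|z|)$. The sign of the potential is chosen so that $\phi$ is subharmonic.

\begin{lemma}\label{positive}
Let $0<\eps<\delta p$. There is a polynomial $P$ of degree at most $k$ such that $[z^d]P\ge w_d$ for all $d$, $\|P\|\le e^{\eps v}$, and $P(1)\le e^{(c+\eps)v}$.
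\end{lemma}
\begin{proof}
The Riesz measure of $\varphi/p'$ satisfies the conditions just stated. So there are polynomials $f_n$ with positive coefficients and degrees $n\to\infty$ such that, after multiplication by positive constants, $\ell^{-1}\log|f_n|\to\varphi$ in $L^1_{\rm loc}$. Here $\ell=n/p'$.

Put $\phi_n=\ell^{-1}\log|1+f_n|$. Since $\varphi\ge0$ is continuous, Hartogs' lemma gives $\phi_n\le\varphi+o(1)$ uniformly on compact sets. Since $f_n(r)=\max_{|z|\le r}|f_n|$, we also have $\phi_n(r)\to\varphi(r)$ for $r\ge0$. This convergence is locally uniform, by monotonicity.

Let $\eps'>0$. Choose $r_*>e$ such that $\varphi-p'\log|z|$ oscillates by less than $\eps'/4$ on $|z|\ge r_*/e$. Fix a large $n$ and put
\[
f:=e^{\eps'\ell}(1+f_n)(1+z)^{\lceil\eps'\ell\rceil}.
\]
Then $\ell^{-1}\log f\ge\varphi$ on $[0,r_*]$. For $r\ge r_*$, convexity shows that the slope of $\phi_n$ with respect to $\log r$ is at least
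\[
\phi_n(r_*)-\phi_n(r_*/e)\ge p'-\eps'/2 .
\]
So $\ell^{-1}\log f$ has slope at least $p'$ there, while $\varphi$ has slope at most $p'$. Therefore $f\ge e^{\ell\varphi}$ on $[0,\infty)$. The maximum principle for $(1+f_n)/z^n$ on $|z|\ge r_*$ gives, with an absolute constant $C$,
\[
\ell^{-1}\log|f|\le\varphi+C\eps'(1+\log^+|z|)\qquad\text{on }\C .
\]

All coefficients of $f$ are positive. By the method of types, as $N\to\infty$,
\[
[z^d]f^N\ge e^{-o(N)}\inf_{r>0}f(r)^Nr^{-d}\qquad\text{uniformly in }d .
\]
To see this, tilt the coefficients of $f$ to a probability vector with mean $d/N$, round it to a vector with denominator $N$ and the same mean, and keep the corresponding multinomial term.

Thus $P:=e^{\eps'v}f^{\lceil v/\ell\rceil}$ satisfies $[z^d]P\ge w_d$ for all $d$. For small $\eps'$ it also satisfies
\[
\tfrac1v\log|P|\le\varphi+\eps(1+\log^+|z|).
\]
The remaining claims follow, since $\varphi\le(1-\delta)Q_c$ and $\eps<\delta p\le\delta/2$.
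\end{proof}

\subsection{Feasible polynomials}
\begin{theorem}\label{construct}
For every $c>c(p,\tau)$ there are feasible polynomials $W$ with $W(0)\ge\frac12$ and $W(1)\le e^{cv+o(v)}$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{peak} to
\[
F_1=(1-z)^{-L}\Psi_{t-L},\qquad F_2=(1-z)^{-L}\sum_{j>t}\Psi_j,
\]
and put $W_1=\widetilde F_1$ and $W_2=2v^3\widetilde F_2$. Write $\lambda=\lambda(\tau)$, and choose $\eps_0\le\lambda/8$ as in (w1).

By Lemma \ref{lower}, $F_1$ is a convex combination of the $\Psi_j$ with $j\le t$, and $[z^d]F_1\ge\lambda^d$ for $d\le\eps_0v$. We estimate the coefficients of $W_1$ by Cauchy's inequality. For $d\le\eps_0v$ we use Lemma \ref{peak}(1) and (w1). For $d>\eps_0v$ we use Lemma \ref{peak}(2) and (w2). Together with Lemma \ref{peak}(3), this gives $\eta>0$ such that
\begin{equation}\label{W1}
[z^d]W_1\ge\lambda^d\,\mathbf 1_{d\le\eps_0v}-e^{-\eta v}w_d\quad(d\ge0),\qquad
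|m_j(W_1)|\le e^{-\eta v}\quad(j>t).
\end{equation}

By (w3), we can choose $0<\eps_1\le\eps_0$ such that
\begin{equation}\label{small}
w_d\le e^{\eta v/4}\quad\text{and}\quad\lambda^d\ge e^{-\eta v/4}\qquad\text{for }d\le\eps_1v .
\end{equation}
Lemmas \ref{lower}(2) and \ref{peak}(3) give $m_j(W_2)\ge1$ for $j>t$. By Lemma \ref{peak}(2) and (w2), there is $\eta_1>0$ such that
\begin{equation}\label{W2}
|[z^d]W_2|\le e^{o(v)}w_d\quad(d\ge0),\qquad|[z^d]W_2|\le e^{-\eta_1v}w_d\quad(d\ge\eps_1v).
\end{equation}

Finally choose $0<\eps<\min\{\delta p,\eta/8,\eta_1/2\}$, take $P$ from Lemma \ref{positive}, and set
\[
W:=W_1+2e^{-\eta v}P-e^{(2\eps-\eta)v}W_2 .
\]
For $j>t$, \eqref{norms} and \eqref{W1} give
\[
m_j(W)\le e^{-\eta v}\big(1+2\sqrt{v+1}\,e^{\eps v}-e^{2\eps v}\big)<0 .
\]
For $d\ge\eps_1v$, \eqref{W1} and \eqref{W2} give
\[
[z^d]W\ge e^{-\eta v}w_d\big(1-e^{(2\eps-\eta_1)v}\big)\ge0 .
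\]
For $d\le\eps_1v$, \eqref{W1}, \eqref{small} and \eqref{W2} give
\[
[z^d]W\ge\lambda^d-e^{(2\eps-\eta)v+o(v)}w_d\ge\tfrac12\lambda^d .
\]
So $W$ is feasible and $W(0)\ge\frac12$. Since $\varphi(1)\le c$ and $\eps<\eta$, each of the three terms of $W(1)$ is at most $e^{cv+o(v)}$ in absolute value.
\end{proof}

\section{Main theorem}\label{6}
We combine the two preceding sections.

\subsection{The exponent}
\begin{theorem}\label{main}
In the regime \eqref{regime}, $\frac1v\log\LP(v,k,t)\to H(p)-c(p,\tau)$.
\end{theorem}
\begin{proof}
We have $\binom vk=e^{vH(p)+o(v)}$. So the lower bound follows from \eqref{dual} and Theorem \ref{construct}, on letting $c\downarrow c(p,\tau)$.

For the upper bound, let $W$ be optimal in \eqref{dual}, normalized by $\sum_j|m_j(W)|=1$. Then $0<W(0)\le1$. Since $\sum_jm_j(W)=W(0)>0$ and $m_j(W)\le0$ for $j>t$, we have
\[
\sum_{j\le t}|m_j(W)|\ge\tfrac12 .
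\]
Also $|W|\le W(1)$ on $\T$. By Theorem \ref{mass}, for each fixed $c<c(p,\tau)$ we must have $W(1)>e^{cv}$ for large $v$. Hence $\LP(v,k,t)\le\binom vke^{-cv}$.
\end{proof}

\subsection{Comparison with the Ray-Chaudhuri--Wilson bound}
\begin{proof}[Proof of part (1) of the Main Theorem]
We have $(p-\tau/2)^2>p(p-\tau)$, and likewise for $q$. So $\lambda(\tau/2)^2>pq\,\lambda(\tau)$, which means that $\sigma>\tau/2$.

Let $i=\lfloor\sigma v\rfloor$ and $W=\sum_dn_d\,\omega_i(d)^2z^d$, so that $\omega_i^2=\sum_jm_j(W)\omega_j$. By the Krein conditions, the $m_j(W)$ form a probability vector. By orthogonality in the Johnson scheme,
\[
W(1)=\binom vk\Big/\Big(\binom vi-\binom v{i-1}\Big)=e^{v(H(p)-H(\sigma))+o(v)} .
\]

Suppose that $H(\sigma)>R(p,\tau)$. By continuity, $H(\sigma)>R(p,\tau')$ for some $\tau'>\tau$. Theorem \ref{mass}, applied with $\tau'$, shows that $\sum_{j\le\tau'v}m_j(W)\to0$. Now evaluate $\omega_i^2=\sum_jm_j(W)\omega_j$ at $d=1$, where $\omega_j(1)=\vartheta_j/\vartheta_0$. In the limit,
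\[
\lambda(\sigma)^2\le pq\,\lambda(\tau')<pq\,\lambda(\tau).
\]
This contradicts the definition of $\sigma$.
\end{proof}

\section{Explicit formulas and examples}\label{7}
The contact set determines a conformal quadrilateral, so the obstacle problem can be solved with elliptic functions. We use the standard identities for $\sn,\cn,\dn$ and for Jacobi's zeta function $Z$; see \cite{BF}.

\subsection{Elliptic parametrization}
Let $0<\kappa<1$ and $0\le\beta\le\kappa'$. On the rectangle $0<\Re\zeta<K$, $0<\Im\zeta<K'$, put
\begin{equation}\label{param}
\begin{gathered}
w=\frac{\dn\zeta-\beta/\dn\zeta}{1-\beta},\qquad z=\frac{w-1}{w+1},\\
D_{\kappa,\beta}=\frac{1-w}4+\frac{iK}{2\pi}\Big(wZ(\zeta)-\frac{\kappa^2\sn\zeta\cn\zeta}{1-\beta}\Big).
\end{gathered}
\end{equation}
For $\beta>0$, let $\zeta_\infty$ be the point of the right side at which $\dn\zeta_\infty=\beta$. At this point $z=\infty$.

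\begin{proposition}\label{elliptic}
Let $c=c(p,\tau)\ne\frac12\log2$. There are $\kappa$ and $\beta$ such that
\begin{equation}\label{formulas}
\sqrt{\lambda(\tau)}=\frac{E-\kappa'^2K+\beta(K-E)}{\pi\kappa\sqrt{1-\beta^2}},\qquad
c=\int_{\zeta=0}^{iK'}D_{\kappa,\beta}\,\frac{dz}z .
\end{equation}
If $I=\T$, then $\beta=0$. Otherwise $\beta>0$ and $D_{\kappa,\beta}(\zeta_\infty)=p$. Conversely, if $\beta>0$, $D_{\kappa,\beta}(\zeta_\infty)=p$, and the first equation in \eqref{formulas} holds, then so does the second.
\end{proposition}
\begin{proof}
Since $\rho(c)^2<pq$, the arc $I$ has more than one point. Let $\Omega$ be the component of $\{\Im z<0\}\setminus I$ adjacent to $0$. For a suitable $\kappa$, the rectangle maps conformally onto $\Omega$ so that its left, bottom and top sides go to $[0,1]$, to $[-a,0]$, and to the part of $\partial\Omega$ in $I$.

The function $w=(1+z)/(1-z)$ is imaginary on the top side and real on the other three. It has a simple pole at $iK'$, and another at $K+iK'$ if $I\ne\T$. By reflection and Liouville's theorem, it is a linear combination of $\dn$ and $1/\dn$. The value $w(0)=1$, the signs at the poles, and the position of $z=\infty$ give the form of $w$ in \eqref{param}.

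The function $G=D+(w-1)/4$ is imaginary on the bottom side and real on the vertical sides. Moreover $D$ is bounded, and it is real on the top side. The function $D_{\kappa,\beta}$ has the same properties. For the top side this follows from the identity
\begin{equation}\label{top}
D_{\kappa,\beta}(x+iK')=\frac14+\frac K{2\pi}\Big[\frac{Z(x)}{1-\beta}\Big(\frac{\cn x}{\sn x}+\beta\frac{\sn x}{\cn x}\Big)-\dn x\Big].
\end{equation}
So $D-D_{\kappa,\beta}$ extends by reflection to a bounded entire function. This constant is both real and imaginary, and so it vanishes.

At $\zeta=iy$ with $y\downarrow0$, we have
\begin{equation}\label{origin}
\sqrt z\sim\frac{\kappa y}2\sqrt{\frac{1+\beta}{1-\beta}},\qquad
G\sim\frac y{2\pi}\cdot\frac{E-\kappa'^2K+\beta(K-E)}{1-\beta}.
\end{equation}
The direct statements now follow from $\rho(c)=\lim G/\sqrt z$, $c=u(1)$ and $D|_{z=\infty}=p$.

For the converse, follow $w$ along the boundary of the rectangle. This shows that $z$ maps it conformally onto the lower half-plane slit along an arc of $\T$ issuing from $1$. On the bottom side $\Im D_{\kappa,\beta}\le0$, because $Z(x)\ge0$ and $Z(x)-\kappa^2\sn x\cn x/\dn x=Z(x+K)\le0$. So $\Im D_{\kappa,\beta}\le0$ throughout, and $D_{\kappa,\beta}$ increases along the left and top sides.

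Extend $\tilde u=\Re\int_0^zD_{\kappa,\beta}\,dz/z$ to $\C$ by symmetry. By the preceding paragraph, $\tilde u$ is subharmonic and nonincreasing in $|\arg z|$. It equals $h$ on the image of the bottom side, it equals a constant $\tilde c>0$ on the arc, and it is $p\log|z|+O(1)$ at $\infty$. Since $G$ vanishes at $\zeta=K$, the concavity argument of Lemma \ref{contact}(4) gives $\tilde u\le h$ on the rest of the negative axis. The maximum principle now gives first $\tilde u\le Q_{\tilde c}$, and then $\tilde u=u_{\tilde c}$. By \eqref{origin}, $\rho(\tilde c)^2=\lambda(\tau)$. Hence $\tilde c=c$.
\end{proof}

\subsection{The case of a full circle}
\begin{proof}[Proof of part (2) of the Main Theorem]
First take $p=\frac14$ and $c<\frac12\log2$. Then $c+\frac14\log|z|$ is a minorant of $Q_c$, so $I=\T$. The proof of Proposition \ref{elliptic} gives
\[
\rho(c)=\frac{E-\kappa'^2K}{\pi\kappa},\qquad\frac{d\rho}{d\kappa}=\frac{K-E}{\pi\kappa^2}>0 .
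\]
In particular $\kappa$ depends continuously on $c$, and $\kappa\to0$ as $c\to0$.

Let $\varpi_c=\Im\zeta/K'$ be the harmonic measure of $\T$ in $\D\setminus S$. For $c<c'<\frac12\log2$, the maximum principle gives
\[
(c'-c)\varpi_{c'}\le u_{c'}-u_c\le(c'-c)\varpi_c\qquad\text{on }\D .
\]
Letting $z\downarrow0$ and using \eqref{origin}, we get $d\rho/dc=1/(\kappa K')$. Hence $dc/d\kappa=K'(K-E)/(\pi\kappa)$. By Legendre's relation,
\[
\frac d{d\kappa}\big(\kappa'^2KK'\big)=\frac{2K'(E-K)-\pi/2}\kappa .
\]
Since $K'=\log(4/\kappa)+o(1)$ as $\kappa\to0$, integration gives
\begin{equation}\label{closed}
c=\frac14\log\frac4\kappa-\frac{\kappa'^2KK'}{2\pi}.
\end{equation}
As $c$ runs through $(0,\frac12\log2)$, the modulus $\kappa$ runs through $(0,1)$ and $\rho$ runs through $(0,1/\pi)$.

By \eqref{top} and the monotonicity of $D$ along $\T$, the largest inner normal derivative of this solution on $\T$ is $p_*=\frac14-\frac{\kappa'K}{2\pi}$. Continue the solution outside $\D$ by $c+p_*\log|z|$. The result is a subharmonic minorant of the obstacle for every $p\ge p_*$, so $I=\T$ for all such $p$. Two solutions with the same $c$ and with $I=\T$ agree on $\D$, since either may be replaced there by their maximum. Thus the formula for $\rho(c)$ and \eqref{closed} hold for all $p\ge p_*$.
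\end{proof}

\subsection{Numerical examples}
Letting $\kappa\to1$ in part (2), we obtain
\[
R(p,\tau)=H(p)-\tfrac12\log2\qquad\text{when }p\ge\tfrac14\text{ and }(p-\tau)(1-p-\tau)=\frac1{\pi^2}.
\]
The table compares this value with the Ray-Chaudhuri--Wilson exponent. Exponents are given in bits per point.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$p$ & $\tau$ & $H(\tau/2)/\log2$ & $R(p,\tau)/\log2$\\\hline
$1/4$ & $0.0953$ & $0.276$ & $0.311$\\\hline
$1/3$ & $0.1407$ & $0.367$ & $0.418$\\\hline
$1/2$ & $0.1817$ & $0.439$ & $0.500$\\\hline
\end{tabular}
\end{center}
The last row says that a design with blocks of size $v/2$ and strength $(\frac12-\frac1\pi)v$ has at least $2^{v/2-o(v)}$ blocks, and that Delsarte's program cannot prove a larger exponent. The constant $\frac12-\frac1\pi$ is the one that Salmon \cite{S1} found for binary codes of rate one half.

\end{document}
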